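\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tO}{\widetilde{\Omega}}

\title[A direct proof for the stochastic CH-NS equations]
{Stochastic Cahn-Hilliard-Navier-Stokes equations with moving contact lines: A direct Galerkin proof of existence and Markov selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
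\keywords{Cahn-Hilliard-Navier-Stokes equations, dynamic boundary condition, Galerkin method, martingale weak solution, Markov selection.}
\subjclass[2020]{35Q35, 76D05, 35R60, 60H15}

\begin{document}

\begin{abstract}
A short proof is given of the theorems of Gao, Qiu and Wang on global martingale weak solutions and almost sure Markov selections for the 2D and 3D stochastic Cahn-Hilliard-Navier-Stokes equations with generalized Navier and dynamic boundary conditions. Their three-level approximation and fixed point argument are replaced by one Galerkin scheme, in which both evolution equations for the phase field hold exactly. One deterministic compactness lemma then serves for both theorems. The hypotheses are unchanged. The energy inequality printed in their definition of solution cannot hold in general, as an example shows. We prove its corrected form, together with a stronger pathwise inequality.
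\end{abstract}

\maketitle

\section{Introduction}

The Cahn-Hilliard-Navier-Stokes (CH-NS) system is the basic diffuse interface model for two incompressible fluids that do not mix. Let $\D\subset\mathbb{R}^d$, $d=2,3$, be a smooth bounded domain with boundary $\Gamma$ and outer normal $\n$. With a random force acting on the fluid and all physical constants equal to one, the velocity $u$, the pressure $p$, the phase field $\phi$ and the chemical potential $\mu$ satisfy
\begin{equation}\label{sys}
\left\{\begin{aligned}
&du+\big(u\cdot\nabla u-\operatorname{div}(2D(u))+\nabla p-\mu\nabla\phi\big)dt=h(u,\nabla\phi)\,d\W,\\
&\partial_t\phi+u\cdot\nabla\phi=\Delta\mu,\qquad \mu=-\Delta\phi+f(\phi),\qquad \operatorname{div}u=0.
\end{aligned}\right.
\end{equation}
Here $D(u)$ is the symmetric gradient and $\W$ is a cylindrical Wiener process. To let the interface slide along the wall, one imposes boundary conditions of the type introduced by Qian, Wang and Sheng \cite{QWS}. Writing $\psi=\phi|_\Gamma$, and $\nabla_\tau,\Delta_\tau$ for the surface gradient and Laplacian, they read
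\begin{equation}\label{bc}
\left\{\begin{aligned}
&u\cdot\n=0,\qquad 2(D(u)\n)_\tau+u_\tau=\K\nabla_\tau\psi,\qquad \partial_{\n}\mu=0,\\
&\partial_t\psi+u_\tau\cdot\nabla_\tau\psi=-\K,\qquad \K=-\Delta_\tau\psi+\partial_{\n}\phi+\psi+g(\psi).
\end{aligned}\right.
\end{equation}

For $h=0$, global weak solutions are due to Gal, Grasselli and Miranville \cite{GGM}. Gal, Grasselli and Wu \cite{GGW} treated unequal densities by regularization and implicit time discretization. Gao, Qiu and Wang \cite{GQW} carried the method of \cite{GGM} over to the stochastic problem. They mollify the transport terms, add $\delta\partial_t\phi$ to $\mu$, truncate $f$ and $g$, and cut off the nonlinearities. The resulting system is solved by a contraction argument built on two auxiliary linear problems, and three parameters are then removed. We know of no other proof of their result. Related models with different boundary laws, or without flow, are studied in \cite{BNT,Met,Sta}.

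The reason given in \cite{GQW} for avoiding the Galerkin method is that the energy estimate uses $\mu$ as a test function in the bulk and $\K$ on the boundary. Since $\K$ is not the trace of $\mu$, this pair is not admissible in a Galerkin space for $(\phi,\psi)$. The obstacle disappears if the two evolution equations for the phase field are not projected at all. Our proof runs as follows.

$\bullet$ We confine $u$ and $\phi$ to finite-dimensional spaces, but let $\mu$ and $\K$ range over all of $H^1(\D)$ and $L^2(\Gamma)$. Only the momentum equation and the relation between $(\mu,\K)$ and $\phi$ are projected. Inverting one positive definite matrix gives a finite-dimensional It\^o equation with an exact energy balance.

$\bullet$ We regard the martingale terms as data. A deterministic lemma shows that solution paths converge along a subsequence whenever their initial values and martingale terms converge. It needs no $H^2$ estimate and no special basis.

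$\bullet$ Tightness is thereby reduced to Kolmogorov's criterion for real martingales, and the limit is taken in a Polish space. Elliptic regularity is applied only to the limit.

Since uniqueness is unknown, it is natural to ask for a Markov family of solutions. Krylov's selection method \cite{Kry,SV} was adapted to the Navier-Stokes equations by Flandoli and Romito \cite{FR}; see also \cite{GRZ,BFH}. As in \cite{GQW}, we apply their abstract theorem. The compactness it requires is already contained in the existence proof. Because our energy inequality holds path by path, its other hypotheses amount to cutting and gluing paths.

Several ingredients are known. For no-slip walls, where $\K=-\partial_t\psi$, this expression is inserted in the weak equation for $\mu$ in the Galerkin scheme of You, Li and Zhang \cite{YLZ}, who follow Cherfils and Petcu \cite{CP}. Expressing $\K$ as a material derivative is customary in energy stable numerical schemes for contact lines, such as \cite{Sal,AC}, and reflects the variational derivation in \cite{QWS}. These are the closest precedents for our scheme. Treating the noise as a datum of a multivalued deterministic problem goes back to Bensoussan and Temam \cite{BT}. Martingale terms are kept as coordinates of the path space in \cite{HZZ}, and the route through tightness and martingale representation is that of \cite{FG}. Our contribution is to arrange these ideas into a proof for \eqref{sys}--\eqref{bc} that needs no regularization. No result of \cite{GGM} or \cite{GQW} is used.

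Section 2 fixes the notation. Section 3 proves existence in four parts, and Remark \ref{rem:energy} there explains the correction that the statement in \cite{GQW} needs. Section 4 treats the Markov selection. The general probabilistic tools are stated in the Appendix.

\section{Preliminaries}

We write $(\cdot,\cdot)$, $\|\cdot\|$ for the scalar product and norm of $L^2(\D)$, and $(\cdot,\cdot)_\Gamma$, $\|\cdot\|_\Gamma$ for those of $L^2(\Gamma)$. A function and its trace are usually denoted by the same letter. The symbol $L^p_tX$ stands for $L^p(0,T;X)$, and statements involving it are meant for every $T<\infty$.

Let
$$U=\{u\in H^1(\D)^d:\ \operatorname{div}u=0,\ u\cdot\n=0\text{ on }\Gamma\},$$
and let $H$ be its closure in $L^2(\D)^d$. By Korn's inequality,
$$a_0(u,v)=2(D(u),D(v))+(u,v)_\Gamma$$
defines a norm $\|\cdot\|_U$ equivalent to the $H^1$ norm.\footnote{This is the space dictated by the Navier condition. In \cite{GQW} it is written as a closure of compactly supported fields. Our proof also covers that reading: take the fields $e_j$ below compactly supported.}
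For $k=1,2$ let $V^k=\{\phi\in H^k(\D):\phi|_\Gamma\in H^k(\Gamma)\}$. On $V=V^1$ we use the scalar product
$$(\phi,v)_V=(\nabla\phi,\nabla v)+(\nabla_\tau\phi,\nabla_\tau v)_\Gamma+(\phi,v)_\Gamma,$$
whose norm is equivalent to the usual one by Friedrichs' inequality. We shall use the embeddings $H^1(\D)\subset L^6(\D)$ and $H^1(\Gamma)\subset L^q(\Gamma)$ for $q<\infty$, the trace map $H^1(\D)\to L^4(\Gamma)$, and the inequalities
\begin{equation}\label{interp}
\|u\|^2\le\|u\|_U\|u\|_{U'},\qquad \|v\|_\Gamma^2\le C\|v\|\,\|v\|_V .
\end{equation}

The state $x=(u,\phi)$ lives in the first of the Hilbert spaces
$$\Y=H\times V\ \subset\ \X=U'\times L^2(\D).$$
The embedding is dense and compact. Closed balls of $\Y$ are compact in $\X$, and on them the topology of $\X$ is the weak topology of $\Y$. The Borel subsets of $\Y$ are exactly the Borel subsets of $\X$ contained in $\Y$. We put $\tO=C([0,\infty);\X)$, with locally uniform convergence.

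Fix an orthonormal basis $(e_j)_{j\ge1}$ of $H$, contained in $U\cap C^\infty(\overline\D)^d$, whose span is dense in $U$. It exists because the Leray projection is bounded on $H^1(\D)^d$ and preserves smoothness. Fix also a sequence $v_1=1,v_2,\dots$ with dense span in $V$. Set
$$U_n=\operatorname{span}\{e_1,\dots,e_n\},\qquad V_n=\operatorname{span}\{v_1,\dots,v_n\},\qquad V_\infty=V.$$

The process $\W$ is cylindrical on a separable Hilbert space $\mathcal H$, whose norm and scalar product are written $|a|$ and $a\cdot a'$. The Hilbert-Schmidt norm of an operator from $\mathcal H$ to $L^2(\D)^d$ is written $\|\cdot\|_{HS}$.

The following elliptic estimate is known (see \cite[Lemma A.1]{MZ}). We include a proof for variational solutions.

\begin{lemma}\label{lem:ell}
Let $l_1\in L^2(\D)$, $l_2\in L^2(\Gamma)$, and let $\phi\in V$ satisfy $(\phi,v)_V=(l_1,v)+(l_2,v)_\Gamma$ for all $v\in V$. Then $\phi\in V^2$ and, with $\psi=\phi|_\Gamma$,
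$$-\Delta\phi=l_1,\qquad -\Delta_\tau\psi+\partial_{\n}\phi+\psi=l_2,\qquad \|\phi\|_{V^2}\le C(\|l_1\|+\|l_2\|_\Gamma).$$
\end{lemma}

\begin{proof}
The choice $v=\phi$ bounds $\|\phi\|_V$, and $v\in C_c^\infty(\D)$ gives $-\Delta\phi=l_1$. Green's formula then defines $\partial_{\n}\phi\in H^{-1/2}(\Gamma)$ and yields $(1-\Delta_\tau)\psi=l_2-\partial_{\n}\phi$. Hence $\psi\in H^{3/2}(\Gamma)$, and $\phi\in H^2(\D)$ by regularity for the Dirichlet problem. Now $\partial_{\n}\phi\in L^2(\Gamma)$, so $\psi\in H^2(\Gamma)$. Each step comes with the corresponding bound.
\end{proof}

\section{The existence of martingale weak solution}

Let $F,G$ be the primitives of $f,g$ vanishing at $0$; they will be bounded below. The energy and the dissipation are
\begin{align*}
E(x)&=\tfrac12\|u\|^2+\tfrac12\|\phi\|_V^2+\int_\D F(\phi)+\int_\Gamma G(\phi)+c_0,\\
\Lambda&=a_0(u,u)+\|\nabla\mu\|^2+\|\K\|_\Gamma^2 .
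\end{align*}
Here $c_0$ is any constant that makes $E\ge0$ on $\Y$, for instance $c_0=0$ if $F,G\ge0$. We abbreviate $E_t=E(x(t))$, $h(x)=h(u,\nabla\phi)$ and
$$b(x,\mu,\K;v)=-a_0(u,v)-(u\cdot\nabla u,v)+(\mu\nabla\phi,v)+(\K\nabla_\tau\phi,v)_\Gamma .$$

\begin{definition}\label{def:sol}
Let $\mathcal P_0$ be a probability measure on $\Y$. A global martingale weak solution of \eqref{sys}--\eqref{bc} with initial law $\mathcal P_0$ consists of the following.

1. A stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ satisfying the usual conditions, with a cylindrical Wiener process $\W$.

2. A progressively measurable process $x=(u,\phi)$ such that, for all $p<\infty$,
$$u\in L^p(\Omega;L^\infty_tH\cap L^2_tU),\qquad \phi\in L^p(\Omega;L^\infty_tV\cap L^2_tV^2).$$

3. The law of $x(0)$ is $\mathcal P_0$.

4. With $\psi=\phi|_\Gamma$, the potentials
\begin{equation}\label{pot}
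\mu=-\Delta\phi+f(\phi),\qquad \K=-\Delta_\tau\psi+\partial_{\n}\phi+\psi+g(\psi)
\end{equation}
are progressively measurable and belong, for all $p<\infty$, to $L^p(\Omega;L^2_tH^1(\D))$ and $L^p(\Omega;L^2_tL^2(\Gamma))$. For all $v\in U$, $\eta\in H^1(\D)$ and $\zeta\in L^2(\Gamma)$, almost surely for all $t\ge0$,
\begin{align}
(u(t)-u(0),v)&=\int_0^tb(x,\mu,\K;v)\,dr+\int_0^th(x)^*v\cdot d\W,\label{eq:u}\\
(\phi(t)-\phi(0),\eta)&=-\int_0^t\big[(\nabla\mu,\nabla\eta)+(u\cdot\nabla\phi,\eta)\big]dr,\label{eq:phi}\\
(\phi(t)-\phi(0),\zeta)_\Gamma&=-\int_0^t(\K+u\cdot\nabla_\tau\phi,\zeta)_\Gamma\,dr.\label{eq:psi}
\end{align}

5. For $s=0$ and almost every $s>0$, all $t\ge s$ and all $A\in\mathcal F_s$,
\begin{equation}\label{en2}
\begin{aligned}
&\E\Big[1_A\Big(\tfrac12E_t^2-\tfrac12E_s^2+\int_s^tE_r\Lambda\,dr\Big)\Big]\\
&\qquad\le\tfrac12\,\E\Big[1_A\int_s^t\big(E_r\|h(x)\|_{HS}^2+|h(x)^*u|^2\big)dr\Big].
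\end{aligned}
\end{equation}
\end{definition}

We assume that, for some $C>0$ and $m\ge1$,

\noindent ${\bf A}_1$. $\|h(u,\nabla\phi)\|_{HS}\le C(1+\|u\|+\|\nabla\phi\|)$;

\noindent ${\bf A}_2$. $\|h(u_1,\nabla\phi_1)-h(u_2,\nabla\phi_2)\|_{HS}\le C(\|u_1-u_2\|+\|\nabla(\phi_1-\phi_2)\|)$;

\noindent ${\bf A}_3$. $f\in C^1(\mathbb R)$, $|f'(r)|\le C(1+|r|^2)$ and $F\ge-C$;

\noindent ${\bf A}_4$. $g\in C^1(\mathbb R)$, $|g'(r)|\le C(1+|r|^m)$ and $G\ge-C$.

\noindent In \cite{GQW} it is also assumed that $f(0)=g(0)=0$ and that $f',g'$ are bounded below. We do not need this.

\begin{remark}\label{rem:energy}
Items 1--4 are those of \cite[Definition 3.1]{GQW}. Item 5 is printed there with $c_0=0$, without the factor $\frac12$ on the right, and with $\Lambda$ replaced by
$$\Lambda'=\|\nabla u\|^2+\|\nabla\mu\|^2+\|\K\|_\Gamma^2+\|\phi\|_{V^2}^2 .$$
In that form it cannot be satisfied in general. Take $f=g=0$, $h=0$ and $x(0)=(0,1)$. By \eqref{eq:phi} the mean of $\phi$ stays equal to $1$, so $E_r\Lambda'\ge c>0$. The printed inequality would give $c(t-s)\le\frac12\E E_s^2<\infty$ for a fixed $s$ and all large integers $t$, which is absurd.

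Inequality \eqref{en2} is what It\^o's formula for $E^2$ produces. It corresponds to the identity in \cite[Section 3, Part 2]{GQW} just before the $V^2$ norm is inserted. The constant $c_0$ is needed because a negative weight would reverse the energy inequality. No control of the $V^2$ norm is lost: by \eqref{V2} below, the printed inequality is true once $\Lambda'$ is replaced by $C^{-1}\Lambda'-(1+E)^\kappa$.
\end{remark}

With this correction, the first assertion below is \cite[Theorem 3.1]{GQW}.

\begin{theorem}\label{thm:ex}
Assume ${\bf A}_1$--${\bf A}_4$, and let $\mathcal P_0$ have finite moments of all orders on $\Y$. Then \eqref{sys}--\eqref{bc} has a global martingale weak solution with initial law $\mathcal P_0$. Moreover, almost surely, for $s=0$ and almost every $s>0$, and all $t\ge s$,
\begin{equation}\label{en1}
E_t+\int_s^t\Lambda\,dr\le E_s+\frac12\int_s^t\|h(x)\|_{HS}^2\,dr+\int_s^th(x)^*u\cdot d\W ,
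\end{equation}
and, with $\kappa=\max\{3,m+1\}$, at almost every time
\begin{equation}\label{V2}
\|\nabla u\|^2+\|\mu\|_{H^1}^2+\|\K\|_\Gamma^2+\|\phi\|_{V^2}^2\le C\big(\Lambda+(1+E)^\kappa\big).
\end{equation}
\end{theorem}

Before the four parts of the proof, we record what the assumptions give. Define $\sigma_j(x)\in\mathcal H$ by
$$\sigma_0(x)=h(x)^*u,\qquad \sigma_j(x)=h(x)^*e_j\quad(j\ge1).$$
The derivative of $E$ with respect to $\phi$ is
$$\langle\mathcal A(\phi),v\rangle=(\phi,v)_V+(f(\phi),v)+(g(\phi),v)_\Gamma,\qquad v\in V.$$
By the Sobolev and H\"older inequalities, $f:V\to L^2(\D)$ and $g:V\to L^2(\Gamma)$ are Lipschitz on bounded sets. The same is true of $\mathcal A:V\to V'$, of $E$ and of the $\sigma_j$. Furthermore,
\begin{equation}\label{growth}
\begin{gathered}
\|x\|_\Y^2+\|h(x)\|_{HS}^2\le C(1+E),\qquad \sum_{j\ge0}|\sigma_j(x)|^2\le C(1+E)^2,\\
\|f(\phi)\|^2+\|g(\phi)\|_\Gamma^2\le C(1+E)^\kappa .
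\end{gathered}
\end{equation}
On bounded subsets of $V$, the last bound makes $\int_\D F(\phi)$ and $\int_\Gamma G(\phi)$ Lipschitz for $\|\cdot\|$ and $\|\cdot\|_\Gamma$ respectively. Hence $E$ is weakly sequentially lower semicontinuous on $\Y$.

\medskip
{\bf Part 1. The approximate solutions.}

The next lemma defines the scheme. In it, $w$ plays the role of $\partial_t\phi$.

\begin{lemma}\label{lem:gal}
Let $n<\infty$. For each $x=(u,\phi)\in U_n\times V_n$ there is a unique $(w,\mu,\K)\in V_n\times H^1(\D)\times L^2(\Gamma)$ such that
\begin{align}
(w+u\cdot\nabla\phi,\eta)+(\nabla\mu,\nabla\eta)&=0&&\text{for all }\eta\in H^1(\D),\label{g1}\\
w+u\cdot\nabla_\tau\phi+\K&=0&&\text{on }\Gamma,\label{g2}\\
(\mu,v)+(\K,v)_\Gamma&=\langle\mathcal A(\phi),v\rangle&&\text{for all }v\in V_n.\label{g3}
\end{align}
It is a locally Lipschitz function of $x$, and
\begin{equation}\label{cancel}
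b(x,\mu,\K;u)+\langle\mathcal A(\phi),w\rangle=-\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
For $l\in L^2(\D)$ of mean zero, let $\mathcal Nl\in H^1(\D)$ be the mean-zero weak solution of $-\Delta\mathcal Nl=l$, $\partial_{\n}\mathcal Nl=0$. The function $u\cdot\nabla\phi$ has mean zero. So \eqref{g1} and \eqref{g2} say exactly that $w$ lies in the space $V_n^0$ of mean-zero elements of $V_n$, and that
$$\mu=c-\mathcal N(w+u\cdot\nabla\phi),\qquad \K=-(w+u\cdot\nabla_\tau\phi)$$
for some $c\in\mathbb R$. For $v\in V_n^0$, equation \eqref{g3} becomes
$$(\mathcal Nw,v)+(w,v)_\Gamma=-\langle\mathcal A(\phi),v\rangle-(\mathcal N(u\cdot\nabla\phi),v)-(u\cdot\nabla_\tau\phi,v)_\Gamma .$$
The left side equals $(\nabla\mathcal Nw,\nabla\mathcal Nv)+(w,v)_\Gamma$, a scalar product on $V_n^0$ that does not depend on $x$. This determines $w$. The remaining test function $v=1$ determines $c$. All these expressions are locally Lipschitz on the finite-dimensional space $U_n\times V_n$.

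Take $v=w$ in \eqref{g3} and $\eta=\mu$ in \eqref{g1}, and multiply \eqref{g2} by $\K$. This gives
$$\langle\mathcal A(\phi),w\rangle=-\|\nabla\mu\|^2-(u\cdot\nabla\phi,\mu)-\|\K\|_\Gamma^2-(u\cdot\nabla_\tau\phi,\K)_\Gamma .$$
Since $(u\cdot\nabla u,u)=0$, \eqref{cancel} follows.
\end{proof}

Take a stochastic basis carrying $\W$ and an $\mathcal F_0$-measurable variable $y$ with law $\mathcal P_0$. Let $y_n$ be the orthogonal projection of $y$ in $\Y$ onto $U_n\times V_n$. With $(w,\mu,\K)$ given by the lemma, consider on $U_n\times V_n$ the It\^o equation
\begin{equation}\label{sde}
\begin{gathered}
d(u,e_j)=b(x,\mu,\K;e_j)\,dt+\sigma_j(x)\cdot d\W\quad(1\le j\le n),\\
d\phi=w\,dt,\qquad x(0)=y_n .
\end{gathered}
\end{equation}
Its coefficients are locally Lipschitz, so it has a unique solution up to explosion. It\^o's formula and \eqref{cancel} give
\begin{equation}\label{galen}
dE_t+\Lambda\,dt=\frac12\sum_{j=1}^n|\sigma_j(x)|^2dt+\sigma_0(x)\cdot d\W .
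\end{equation}
The sum is at most $\|h(x)\|_{HS}^2\le C(1+E)$. Stop at the first time $\rho_R$ at which $E_t\ge R$, take expectations and apply Gronwall's lemma. This yields $R\,\mathbb P(\rho_R\le t)\le e^{Ct}\E(1+E(y_n))$, so the solution is global.

\medskip
{\bf Part 2. The a priori estimates.}

We treat approximate and exact solutions together. They will be laws on the Polish space
$$\mathcal Z=\Y\times\tO\times C([0,\infty);\mathbb R)^{\{0,1,2,\dots\}}$$
of triples $z=(y,x,M)$, where $M=(M^j)_{j\ge0}$. Let $\mathcal G_t$ be the $\sigma$-field generated by $y$ and by $x(r),M_r$ for $r\le t$.

\begin{definition}\label{def:n}
For $n\in\N\cup\{\infty\}$, let $\Sigma_n$ be the set of $z\in\mathcal Z$ with the following properties. First, $x(0)=y$, $M_0=0$, the path $x$ is locally bounded in $\Y$, $u\in L^2_tU$, and $x$ takes values in $U_n\times V_n$ if $n<\infty$. Second, there are $\mu\in L^2_tH^1(\D)$ and $\K\in L^2_tL^2(\Gamma)$ such that:

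(S1) for all $t$, equations \eqref{eq:phi} and \eqref{eq:psi} hold for $\eta\in C^1(\overline\D)$ and $\zeta\in C(\Gamma)$, and
$$(u(t)-u(0),e_j)=\int_0^tb(x,\mu,\K;e_j)\,dr+M^j_t\qquad\text{for all integers }1\le j\le n;$$

(S2) equation \eqref{g3} holds at almost every time;

(S3) $s=0$ and almost every $s>0$ are \emph{regular times}, meaning that $Z_t\le Z_s$ for all $t\ge s$, where
$$Z_t=E_t+\int_0^t\big(\Lambda-\tfrac12\|h(x)\|_{HS}^2\big)dr-M^0_t .$$

An \emph{$n$-solution} is a probability measure on $\mathcal Z$, concentrated on $\Sigma_n$, under which $y$ has finite moments of all orders and the $M^j$ are $\mathcal G_t$-local martingales with
$$\langle M^i,M^j\rangle_t=\int_0^t\sigma_i(x)\cdot\sigma_j(x)\,dr,\qquad i,j\ge0 .$$
\end{definition}

Lemma \ref{lem:comp} below shows that $\Sigma_n$ is closed, hence Borel. If $x$ solves \eqref{sde} and $M^j=\int_0^\cdot\sigma_j(x)\cdot d\W$ for all $j\ge0$, then the law of $(y_n,x,M)$ is an $n$-solution, by \eqref{g1}--\eqref{g3} and \eqref{galen}.

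\begin{lemma}\label{lem:est}
Put $\Theta_T=1+E(y)+\sup_{t\le T}|M^0_t|$. The following bounds hold with constants independent of $n\le\infty$.

{\rm(i)} For every $z\in\Sigma_n$,
$$\sup_{t\le T}(1+E_t)+\int_0^T\Lambda\,dr\le C_T\Theta_T,\qquad \|\mu\|_{H^1}^2\le C\big(\Lambda+(1+E)^\kappa\big)\ \text{ a.e.}$$

{\rm(ii)} For every $n$-solution, $p\ge2$, $j\ge0$ and $0\le s<t\le T$,
$$\E\,\Theta_T^p+(t-s)^{-p/2}\,\E|M^j_t-M^j_s|^p\le C_{p,T}\,\E(1+E(y))^p .$$
\end{lemma}

\begin{proof}
The first bound follows from (S3) with $s=0$, \eqref{growth} and Gronwall's lemma. Taking $v=1$ in \eqref{g3} gives
$$(\mu,1)=(f(\phi),1)+(\phi+g(\phi)-\K,1)_\Gamma,$$
so the second follows from \eqref{growth} and Poincar\'e's inequality.

By (i) and \eqref{growth}, $|\sigma_j(x(r))|\le C_T\Theta_r$ for $r\le T$. Let $\rho$ be the first time at which $|M^0|$ reaches $R$. The Burkholder-Davis-Gundy inequality gives
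$$\E\,\Theta_{t\wedge\rho}^p\le C\,\E(1+E(y))^p+C\int_0^t\E\,\Theta_{r\wedge\rho}^p\,dr,\qquad t\le T.$$
Apply Gronwall's lemma and let $R\to\infty$ to bound $\E\Theta_T^p$. The Burkholder-Davis-Gundy inequality for $M^j_t-M^j_s$ then gives the rest.
\end{proof}

In particular the $M^j$ are square integrable martingales. For $r<t$, let $L_{r,t}$ stand for any of the variables
$$M^j_t-M^j_r,\qquad (M^i_t-M^i_r)(M^j_t-M^j_r)-\int_r^t\sigma_i(x)\cdot\sigma_j(x)\,dr',\qquad i,j\ge0.$$
The martingale requirement in Definition \ref{def:n} is then equivalent to
\begin{equation}\label{mart}
\E|L_{r,t}|<\infty,\qquad \E[L_{r,t}\,|\,\mathcal G_r]=0\qquad\text{for all }r<t .
\end{equation}
By continuity of the paths and Doob's inequality, it is enough to check \eqref{mart} for rational $r,t$.

\medskip
{\bf Part 3. The compactness argument.}

The passage to the limit in the nonlinear terms is purely deterministic.

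\begin{lemma}\label{lem:comp}
Let $n_k\to n$ in $\N\cup\{\infty\}$, constant sequences being allowed. Let $(y_k,x_k,M_k)\in\Sigma_{n_k}$, with $y_k\to y$ in $\Y$ and $M_k^j\to M^j$ locally uniformly for each $j$. Then a subsequence of $(x_k)$ converges in $\tO$ and in $L^2_t\Y$ to a path $x$ with $(y,x,M)\in\Sigma_n$. In particular, each $\Sigma_n$ is closed.
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{Extraction.} By Lemma \ref{lem:est}(i), $x_k$ is bounded in $\Y$ uniformly on each $[0,T]$, and $(u_k,\mu_k,\K_k)$ is bounded in $L^2_t(U\times H^1(\D)\times L^2(\Gamma))$. Since $e_j$ is smooth,
$$|b(x,\mu,\K;e_j)|\le C_j(1+\|x\|_\Y)\big(\|u\|_U+\|\mu\|+\|\K\|_\Gamma\big).$$
So, by (S1), the time derivatives of $(u_k,e_j)-M^j_k$ for $j\le n_k$, and of $(\phi_k,\eta)$ for $\eta\in C^1(\overline\D)$, are bounded in $L^2(0,T)$ uniformly in $k$. For $j>n_k$ we have $(u_k,e_j)=0$. Thus each of the sequences $(u_k,e_j)$ and $(\phi_k,\eta)$ is equicontinuous on $[0,T]$.

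These functionals generate the topology of $\X$ on the closed balls of $\Y$, which are compact in $\X$. By the Arzel\`a-Ascoli theorem and a diagonal argument, along a subsequence
$$x_k\to x\ \text{ in }\tO,\qquad (u_k,\mu_k,\K_k)\rightharpoonup(u,\mu,\K)\ \text{ in }L^2_t(U\times H^1(\D)\times L^2(\Gamma)).$$
Moreover $x_k(t)\rightharpoonup x(t)$ in $\Y$ for every $t$. Hence $x$ is locally bounded in $\Y$, starts at $y$, and takes values in $U_n\times V_n$ if $n<\infty$.

{\bf Step 2.} \emph{Strong convergence.} By \eqref{interp}, $u_k\to u$ in $L^2_tH$. Let $\Pi_k$ be the orthogonal projection of $V$ onto $V_{n_k}$. By dominated convergence, $\Pi_k\phi\to\phi$ in $L^2_tV$. Thus $\xi_k=\phi_k-\Pi_k\phi$ is bounded in $L^2_tV$ and tends to zero in $L^2_tL^2(\D)$, hence also in $L^2_tL^2(\Gamma)$ by \eqref{interp}. It is an admissible test function in \eqref{g3}, and $(\phi_k,\xi_k)_V=(\phi_k,\phi_k-\phi)_V$. Therefore
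$$\int_0^T(\phi_k,\phi_k-\phi)_V\,dr=\int_0^T\big[(\mu_k-f(\phi_k),\xi_k)+(\K_k-g(\phi_k),\xi_k)_\Gamma\big]dr\longrightarrow0,$$
because the factors multiplying $\xi_k$ are bounded in $L^2$. Also $\int_0^T(\phi,\phi_k-\phi)_V\,dr\to0$ by weak convergence. Subtracting, we obtain $\phi_k\to\phi$ in $L^2_tV$.

{\bf Step 3.} \emph{The limit lies in $\Sigma_n$.} The nonlinear terms in (S1) are
$$u_k\cdot\nabla u_k,\qquad \mu_k\nabla\phi_k,\qquad u_k\cdot\nabla\phi_k,\qquad \K_k\nabla_\tau\phi_k,\qquad u_k\cdot\nabla_\tau\phi_k .$$
Each is the product of a strongly and a weakly convergent sequence in $L^2((0,T)\times\D)$ or $L^2((0,T)\times\Gamma)$, and is tested against a bounded function. So (S1) passes to the limit. Next, $\mathcal A(\phi_k)\to\mathcal A(\phi)$ in $L^2_tV'$. This gives \eqref{g3} almost everywhere for each $v_i$ with $i\le n$, and (S2) follows by density.

Along a further subsequence, $x_k(s)\to x(s)$ in $\Y$ for almost every $s$, and this also holds for $s=0$. Fix such an $s$ that is regular for every $k$, and let $t\ge s$. In the inequality
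$$E(x_k(t))+\int_s^t\Lambda_k\,dr\le E(x_k(s))+\frac12\int_s^t\|h(x_k)\|_{HS}^2\,dr+M^0_k(t)-M^0_k(s)$$
the right side converges, and both terms on the left are weakly lower semicontinuous. This proves (S3).
\end{proof}

\begin{proposition}\label{pro:stab}
Let $P_k$ be $n_k$-solutions with $n_k\to\infty$, where $n_k=\infty$ is allowed. Suppose that the laws of $y$ under $P_k$ converge weakly on $\Y$ and that their moments of each order are bounded. Then a subsequence of $(P_k)$ converges weakly to an $\infty$-solution.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:est}(ii) with $p=4$ and Lemma \ref{app:tight}(i), the laws of each $M^j$ are tight. Hence so are the laws of $(y,M)$. For every compact set $B$ of pairs $(y,M)$, the set
$$\Big\{z\in\bigcup_{n\le\infty}\Sigma_n:\ (y,M)\in B\Big\}$$
is compact in $\mathcal Z$, by Lemma \ref{lem:comp} and the compactness of $\N\cup\{\infty\}$. So $(P_k)$ is tight.

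By Lemma \ref{app:tight}(ii), along a subsequence there are random variables $z_k$ with laws $P_k$ converging almost surely to some $z$. Almost surely $z_k\in\Sigma_{n_k}$ for all $k$. Lemma \ref{lem:comp}, applied to arbitrary subsequences, shows that almost surely $z\in\Sigma_\infty$ and $x_k\to x$ in $L^2_t\Y$. The $x_k$ are also almost surely bounded in $L^\infty_t\Y$, so $L_{r,t}(z_k)\to L_{r,t}(z)$. By Lemma \ref{lem:est} these variables have bounded second moments. Hence the identity $\E[\chi(z_k)L_{r,t}(z_k)]=0$ passes to the limit for every bounded continuous $\mathcal G_r$-measurable $\chi$. This is \eqref{mart} for the law of $z$. The moments of $y$ are finite by Fatou's lemma.
\end{proof}

We have $y_n\to y$ and $\|y_n\|_\Y\le\|y\|_\Y$ in Part 1. The proposition therefore yields an $\infty$-solution with initial law $\mathcal P_0$.

\medskip
{\bf Part 4. Identification of the limit.}

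It remains to show that every $\infty$-solution has the properties stated in Theorem \ref{thm:ex}.

\emph{Regularity.} By (S2), at almost every time Lemma \ref{lem:ell} applies with $l_1=\mu-f(\phi)$ and $l_2=\K-g(\phi)$. It gives \eqref{pot} and, with \eqref{growth} and Lemma \ref{lem:est}(i), also \eqref{V2}. All the norms in items 2 and 4 of Definition \ref{def:sol} are thus bounded by multiples of powers of $\Theta_T$, so they have all moments. The process $x$ is adapted and continuous in $\X$, hence predictable in $\Y$. Formula \eqref{pot} defines a Borel map from $V$ to $H^1(\D)\times L^2(\Gamma)$, if we set it to zero unless $\phi\in V^2$ and $-\Delta\phi+f(\phi)\in H^1(\D)$. We take $(\mu,\K)(t)$ to be its value at $\phi(t)$; this process is predictable too.

\emph{The equations.} By \eqref{growth} and Lemma \ref{lem:est}, $\E\int_0^T\sum_j|\sigma_j(x)|^2dr<\infty$. Theorem \ref{app:rep} provides a cylindrical Wiener process on an extension of the probability space such that
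$$M^j=\int_0^\cdot\sigma_j(x)\cdot d\W\qquad\text{for all }j\ge0 .$$
We pass to the usual augmentation of the filtration. Now (S3) is \eqref{en1}, and (S1) is \eqref{eq:u}--\eqref{eq:psi} for dense sets of test functions. The embeddings of Section 2 give
\begin{gather*}
|b(x,\mu,\K;v)|\le C\big(\|u\|_U+\|u\|_U^2+\|\mu\|_{H^1}\|\phi\|_V+\|\K\|_\Gamma\|\phi\|_{V^2}\big)\|v\|_U,\\
\|u\cdot\nabla\phi\|+\|u\cdot\nabla_\tau\phi\|_\Gamma\le C\|u\|_U\|\phi\|_{V^2}.
\end{gather*}
The right sides are integrable in time, so the equations extend to all test functions in item 4.

\emph{The inequality \eqref{en2}.} The path $x$ is weakly continuous in $\Y$, so $Z$ is lower semicontinuous. Put $\bar Z_t=\sup_{r>t}Z_r$. This process is nonincreasing and right-continuous, $Z_t\le\bar Z_t\le Z_0$, and $\bar Z_t=Z_t$ exactly at the regular times. Regular times are dense, so for any $\epsilon>0$ the supremum may be restricted to rational $r\in(t,t+\epsilon)$. Hence $\bar Z$ is adapted. Let
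$$Y_t=M^0_t+\int_0^t\big(\tfrac12\|h(x)\|_{HS}^2-\Lambda\big)dr,\qquad \bar E=Y+\bar Z .$$
Then $\bar E$ is a c\`adl\`ag semimartingale and $\bar E_t\ge E_t\ge0$, with equality $\bar E_t=E_t$ at regular times. It\^o's formula gives
$$\bar E_t^2-\bar E_s^2=2\int_s^tE_r\,dY_r+\int_s^t|\sigma_0(x)|^2dr+\int_{(s,t]}(\bar E_{r-}+\bar E_r)\,d\bar Z_r ,$$
and the last integral is nonpositive. By Fubini's theorem, $s=0$ and almost every $s>0$ are regular with probability one. For such $s$ the left side is at least $E_t^2-E_s^2$. By Lemma \ref{lem:est}, $\int E_r\,dM^0_r$ is a martingale. Multiplying by $1_A$ and taking expectations gives \eqref{en2}. Theorem \ref{thm:ex} is proved. \qed

\begin{remark}
The moments of $\mathcal P_0$ matter only for the statements about expectations. Any law on $\Y$ is a countable mixture of laws with bounded support. Choosing the component at time $0$ and running the corresponding solution gives a process that has the regularity in items 2 and 4 almost surely and satisfies \eqref{pot}--\eqref{eq:psi}, \eqref{en1} and \eqref{V2}.
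\end{remark}

\section{Markov Selection}

\subsection{Preliminary}

Let $\mathcal B_s$ be the $\sigma$-field on $\tO$ generated by the path up to time $s$. Let ${\rm Pr}(\tO)$ be the space of probability measures on $\tO$ with the weak topology. For $P\in{\rm Pr}(\tO)$, denote by $P_s^\omega$ a regular conditional law of the shifted path $x(s+\cdot)$ given $\mathcal B_s$. If $\omega\mapsto Q_\omega\in{\rm Pr}(\tO)$ is $\mathcal B_s$-measurable and $Q_\omega(x(0)=\omega(s))=1$, then $P\otimes_sQ$ is the law of the path that follows $P$ up to time $s$ and continues according to $Q_\omega$.

\begin{definition}
A Borel family $(P_y)_{y\in\Y}$ in ${\rm Pr}(\tO)$, carried by weakly continuous $\Y$-valued paths, is \emph{almost surely Markov} if for every $y$ there is a Lebesgue null set of times outside which
$$(P_y)_s^\omega=P_{\omega(s)}\qquad\text{for $P_y$-almost every }\omega .$$
\end{definition}

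We use the following abstract result for the Gelfand triple $\X'\subset\Y\subset\X$.

\begin{proposition}[{\cite[Theorem 2.8]{FR}}]\label{pro:FR}
For $y\in\Y$, let $\mathcal C(y)\subset{\rm Pr}(\tO)$ be a nonempty compact convex set of measures carried by weakly continuous $\Y$-valued paths starting at $y$. Suppose that $y\mapsto\mathcal C(y)$ is Borel for the Hausdorff metric. Suppose also that, for each $y$ and $P\in\mathcal C(y)$, the following hold for $s=0$ and almost every $s>0$.

{\rm(i)} (Disintegration) $P_s^\omega\in\mathcal C(\omega(s))$ outside a $P$-null set in $\mathcal B_s$.

{\rm(ii)} (Reconstruction) If $Q$ is $\mathcal B_s$-measurable and $Q_\omega\in\mathcal C(\omega(s))$ outside a $P$-null set in $\mathcal B_s$, then $P\otimes_sQ\in\mathcal C(y)$.

Then there is an almost surely Markov family with $P_y\in\mathcal C(y)$ for all $y$.
\end{proposition}

\subsection{The martingale problem}

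\begin{definition}\label{def:mp}
A measure $P\in{\rm Pr}(\tO)$ solves the martingale problem for \eqref{sys}--\eqref{bc} with initial value $y$ if the canonical process satisfies items 2--5 of Definition \ref{def:sol} with $\mathcal F_t=\mathcal B_t$ and $\mathcal P_0=\delta_y$, where \eqref{eq:u} is replaced by the following condition. For every $v\in U$,
$$(u(t)-u(0),v)-\int_0^tb(x,\mu,\K;v)\,dr$$
is a continuous square integrable martingale with quadratic variation $\int_0^t|h(x)^*v|^2dr$.
\end{definition}

This is the martingale problem of \cite[Section 4.2]{GQW}, normalized to agree with Definition \ref{def:sol}. The state there also includes
$$\mathcal V(t)=\mathcal V(0)+\int_0^t(\mu,\K)\,dr\ \in H^1(\D)\times L^2(\Gamma).$$
Since $(\mu,\K)$ is a function of $\phi$, we can add this variable after the selection.

Let $\mathcal S(y)$ be the set of $\infty$-solutions with initial law $\delta_y$, and let $\mathcal C(y)$ be the set of their $x$-marginals. By Part 4, every element of $\mathcal C(y)$ is the law of a martingale weak solution. It therefore solves the martingale problem.

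\subsection{Markov selection}

The following is \cite[Theorem 4.1]{GQW}, with the energy inequality corrected as in Remark \ref{rem:energy}.

\begin{theorem}\label{thm:markov}
Under ${\bf A}_1$--${\bf A}_4$ there is an almost surely Markov family $(P_y)_{y\in\Y}$ of solutions to the martingale problem. The laws of $(u,\phi,\psi,\mathcal V)$ under $P_y$, indexed by $(y,\mathcal V(0))$, also form an almost surely Markov family.
\end{theorem}

We check the hypotheses of Proposition \ref{pro:FR} in three lemmas.

\begin{lemma}\label{lem:C}
The sets $\mathcal C(y)$ are nonempty, convex and compact, and $y\mapsto\mathcal C(y)$ is Borel. There is a Borel map assigning to each pair $(y,P)$ with $P\in\mathcal C(y)$ a measure $\widehat P\in\mathcal S(y)$ with $x$-marginal $P$.
\end{lemma}

\begin{proof}
The set $\mathcal S(y)$ is nonempty by Part 3, and convex because its defining conditions are linear in the measure. By Proposition \ref{pro:stab}, if $y_k\to y$ in $\Y$, then any sequence of measures taken from $\mathcal S(y_k)$ has a limit point in $\mathcal S(y)$. Taking marginals is continuous. So Lemma \ref{app:sel} applies to $y\mapsto\mathcal C(y)$, and also to the map sending $(y,P)$ to the set of elements of $\mathcal S(y)$ with $x$-marginal $P$.
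\end{proof}

\begin{lemma}
The family $\{\mathcal C(y)\}$ has the disintegration property.
\end{lemma}

\begin{proof}
Let $P\in\mathcal C(y)$ and work under $\widehat P$. For $z\in\Sigma_\infty$ put
$$\theta_sz=\big(x(s),\,x(s+\cdot),\,M_{s+\cdot}-M_s\big).$$
This is a Borel function of $(s,z)$, and $\theta_sz\in\Sigma_\infty$ whenever $s$ is regular for $z$. By Fubini's theorem, $\widehat P(\theta_sz\in\Sigma_\infty)=1$ for $s=0$ and almost every $s>0$. Fix such an $s$, and let $R^\omega$ be a regular conditional law of $\theta_sz$ given $\mathcal B_s$. For almost every $\omega$ it is concentrated on $\Sigma_\infty$, starts at $\omega(s)$, and has $x$-marginal $P^\omega_s$.

Since $L_{r,t}\circ\theta_s=L_{s+r,s+t}$, condition \eqref{mart} for $\widehat P$ gives
$$\E\big[1_A\,(1_BL_{r,t})\circ\theta_s\big]=0\qquad(A\in\mathcal B_s,\ B\in\mathcal G_r).$$
Thus, for almost every $\omega$, the variable $L_{r,t}$ is $R^\omega$-integrable and $\int_BL_{r,t}\,dR^\omega=0$. Let $r,t$ run over the rationals and $B$ over a countable algebra generating $\mathcal G_r$. Outside a single null set in $\mathcal B_s$, the measure $R^\omega$ then satisfies \eqref{mart}, so $R^\omega\in\mathcal S(\omega(s))$.
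\end{proof}

\begin{lemma}
The family $\{\mathcal C(y)\}$ has the reconstruction property at every $s\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:C}, $Q_\omega$ has a lift $\widehat Q_\omega\in\mathcal S(\omega(s))$ that is $\mathcal B_s$-measurable in $\omega$. Sample $z=(y,x,M)$ from $\widehat P$, and then $z'=(x(s),x',M')$ from $\widehat Q_x$. Let $z''$ agree with $z$ up to time $s$, and put
$$x''(s+t)=x'(t),\qquad M''_{s+t}=M_s+M'_t\qquad(t\ge0).$$
Then $x''$ has law $P\otimes_sQ$, and $z''$ satisfies (S1) and (S2) with the concatenated potentials. Moreover
$$Z''_{s+t}=Z_s+Z'_t-Z'_0\le Z_s .$$
So regular times of $z$ in $[0,s]$ remain regular for $z''$, and so do the shifted regular times of $z'$. Hence $z''\in\Sigma_\infty$ almost surely.

The variables $L_{r,t}(z'')$ are integrable, by Lemma \ref{lem:est} applied first to $z'$ and then to $z$. The identity in \eqref{mart} holds for $t\le s$ because it holds for $z$. It holds for $r\ge s$ because it holds for $z'$ conditionally on $z$. For $r<s<t$ it follows from these two cases by conditioning first on $\mathcal G_s$. So the law of $z''$ belongs to $\mathcal S(y)$.
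\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
The three lemmas and Proposition \ref{pro:FR} give $(P_y)$. By Part 4, the enlarged path is almost surely a fixed nonanticipating Borel function $\Psi(\mathcal V(0),x)$. It therefore generates the same filtration as $x$, up to null sets. Also
$$\Psi(\mathcal V(0),x)(s+\cdot)=\Psi(\mathcal V(s),x(s+\cdot)).$$
At every time $s$ at which $P_y$ has the Markov property, the conditional law of the left side is thus the image of $P_{\omega(s)}$ under $\Psi(\mathcal V(s),\cdot)$. This is the second assertion.
\end{proof}

\section{Appendix}

Besides Proposition \ref{pro:FR} and textbook facts on Sobolev spaces, elliptic equations and It\^o calculus, we have used the following general results.

\begin{lemma}[Kolmogorov, Prokhorov, Skorokhod; see \cite{Kal}]\label{app:tight}
{\rm(i)} Let $X_k$ be continuous real processes with $X_k(0)=0$ and $\E|X_k(t)-X_k(s)|^4\le C_T|t-s|^2$ for all $k$, all $T$ and $s,t\le T$. Then their laws are tight on $C([0,\infty);\mathbb R)$.

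{\rm(ii)} A tight sequence of probability measures on a Polish space has a subsequence consisting of the laws of almost surely convergent random variables.
\end{lemma}

The next statement is the martingale representation theorem for the $\ell^2$-valued martingale $(M^j)_{j\ge0}$.

\begin{theorem}[{\cite[Theorem 8.2]{DZ}; see also \cite{Ond}}]\label{app:rep}
Let $\sigma_j$, $j\ge0$, be predictable $\mathcal H$-valued processes with $\E\int_0^T\sum_j|\sigma_j|^2dr<\infty$ for all $T$. Let $M^j$ be continuous martingales with $M^j_0=0$ and $\langle M^i,M^j\rangle=\int_0^\cdot\sigma_i\cdot\sigma_j\,dr$. Then on an extension of the filtered probability space there is a cylindrical Wiener process $\W$ on $\mathcal H$ with $M^j=\int_0^\cdot\sigma_j\cdot d\W$ for all $j$.
\end{theorem}

\begin{lemma}[{\cite[12.1.8 and 12.1.10]{SV}}]\label{app:sel}
Let $a\mapsto K(a)$ map a metric space to the nonempty subsets of a Polish space. Suppose that, whenever $a_k\to a$ and $q_k\in K(a_k)$, the sequence $(q_k)$ has a limit point in $K(a)$. Then each $K(a)$ is compact, $K$ is Borel for the Hausdorff metric, and there is a Borel map $q$ with $q(a)\in K(a)$ for all $a$.
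\end{lemma}

\end{document}
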